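\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\title[The critical window in the reverse Littlewood--Offord problem]
{The critical window in the planar reverse Littlewood--Offord problem}
\author{Claude}
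\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a randomly signed sum of an odd number $n$ of unit vectors in the Euclidean plane.
Hollom, Portier, and Souza proved that $\PP(\norm{\sigma}\leq 1+\delta)\geq c_\delta/n$ for every $\delta>0$, and asked how $c_\delta$ behaves as $\delta\to0$.
We show that the best constant has order exactly $\sqrt\delta$.

We also answer the same question in every normed plane.
Up to absolute constant factors, the best value of $c_\delta$ is the inverse of the modulus of smoothness of the norm, evaluated at $\delta$.
The main ingredient is a version of Swanepoel's vector balancing theorem in which all but boundedly many of the vectors are paired, and the differences of the pairs are given random signs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $v_1,\dotsc,v_n$ be unit vectors in the plane, let $\xi_1,\dotsc,\xi_n$ be independent uniformly random signs, and set $\sigma=\xi_1v_1+\dotsb+\xi_nv_n$.
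The \emph{reverse Littlewood--Offord problem} asks how unlikely it can be for $\sigma$ to fall in a given ball about the origin.
When $n$ is odd, the critical radius for this problem is $1$, and so we study the quantity
\[
F(n,\delta)=\inf_{v_1,\dotsc,v_n}\PP\bigl(\norm{\sigma}\leq 1+\delta\bigr).
\]
For the Euclidean norm and fixed $\delta>0$, its dependence on $n$ was found by Hollom, Portier, and Souza \cite{HPS}.

\begin{theorem}[Hollom, Portier, and Souza]
\label{thm:hps}
For each $\delta>0$ there is $c_\delta>0$ such that, in the Euclidean plane, $F(n,\delta)\geq c_\delta/n$ for all odd $n$.
\end{theorem}

They also showed that the statement fails for $\delta=0$, so that $c_\delta$ must tend to zero with $\delta$, and they posed the problem of understanding how it does so \cite[Section~7]{HPS}.
Our first result settles this problem.

\begin{theorem}
\label{thm:euclid}
There are absolute constants $c,C>0$ such that, in the Euclidean plane, for all $0<\delta\leq1$ and all odd $n\geq1/\delta$,
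\[
\frac{c\sqrt\delta}{n}\leq F(n,\delta)\leq\frac{C\sqrt\delta}{n}.
\]
The lower bound holds for every odd $n$. In particular, the best constant in Theorem~\ref{thm:hps} is $c_\delta=\Theta(\sqrt\delta)$.
\end{theorem}

Theorem~\ref{thm:euclid} is a special case of a result about arbitrary norms.
Before stating it, we recall how the problem arose.
It goes back to a conjecture made by Erd\H{o}s \cite{Erdos} in 1945.

\begin{conjecture}[Erd\H{o}s]
\label{conj:erdos}
In the Euclidean plane, $F(n,0)\geq c/n$ for an absolute constant $c>0$.
\end{conjecture}

For even $n$ the radius has to be increased to $\sqrt2$, and with this change the conjecture was proved by Beck \cite{Beck}.
He, Ju\v{s}kevi\v{c}ius, Narayanan, and Spiro \cite{HJNS} gave a second proof, based on pairing nearby vectors, and conjectured that no change is needed when $n$ is odd.
In that case at least one signed sum does lie in the unit ball, by a theorem of Swanepoel \cite{Swanepoel} (see also B\'ar\'any, Ginzburg, and Grinberg \cite{BGG}).
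Nevertheless, Conjecture~\ref{conj:erdos} is false for odd $n$ too: $F(n,0)$ was shown to be $O(n^{-3/2})$ in \cite{HPS}, and at most $2^{-(n-1)/2}$ by Hollom and Sorkin \cite{HS}.

Swanepoel's theorem is valid for every norm on $\RR^2$, whereas Theorem~\ref{thm:hps} is Euclidean.
From now on, $\norm{\cdot}$ is an arbitrary norm on $\RR^2$ with closed unit ball $B$, and both the unit vectors and $F(n,\delta)$ are defined using this norm.
Its \emph{modulus of smoothness} (see \cite{Lindenstrauss}) is
\[
\rho(t)=\max\Bigl\{\tfrac12\bigl(\norm{x+y}+\norm{x-y}\bigr)-1 \colon \norm x\leq1,\ \norm y\leq t\Bigr\},
\]
and we write $\tau(\delta)=\max\{t\colon\rho(t)\leq\delta\}$ for the inverse function.
Since $\rho$ is continuous and $t-1\leq\rho(t)\leq t$, we have $\rho(\tau(\delta))=\delta$ and $\delta\leq\tau(\delta)\leq2$ for $0<\delta\leq1$.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ such that, for every norm on $\RR^2$, every $0<\delta\leq1$, and every odd $n$,
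\[
F(n,\delta)\geq\frac{c\,\tau(\delta)}{n}.
\]
\end{theorem}

This bound is sharp for each individual norm as soon as $n\geq\tau(\delta)^{-2}$.

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C>0$ such that, for every norm on $\RR^2$, every $0<\delta\leq1$, and every odd $n$,
\[
F(n,\delta)\leq\frac{C}{n}\Bigl(\tau(\delta)+\frac1{\sqrt n}\Bigr).
\]
\end{theorem}

For the Euclidean norm we have $\rho(t)=\sqrt{1+t^2}-1$ and $\tau(\delta)=\sqrt{2\delta+\delta^2}$, so Theorem~\ref{thm:euclid} follows.
Some further cases are listed in Table~\ref{table}.
We make no attempt to optimise the absolute constants.

\begin{table}[ht]
\begin{tabular}{c|c}
norm on $\RR^2$ & $\inf_{n\text{ odd}}\,nF(n,\delta)$\\
\hline
Euclidean & $\Theta(\delta^{1/2})$\\
$\ell_p$, \ $2<p<\infty$ & $\Theta_p(\delta^{1/2})$\\
$\ell_p$, \ $1<p<2$ & $\Theta_p(\delta^{1/p})$\\
$\ell_1$ and $\ell_\infty$ & $\Theta(\delta)$
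\end{tabular}
\vspace{0.5em}
\caption{The order of the best constant $c_\delta$, as given by Theorems~\ref{thm:lower} and~\ref{thm:upper}.}
\label{table}
\end{table}

\subsection{Paper outline and notation}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:construction}, using three unit vectors that generate a lattice of determinant about $\tau(\delta)$.
Section~\ref{sec:preliminaries} collects some standard tools, together with an exact formula for the norm of Swanepoel's alternating sum.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.
Following \cite{HJNS,HPS}, we arrange most of the vectors in pairs.
The pairs whose two signs agree contribute a vector $X$, which is a difference of two independent identically distributed vectors and is therefore easily confined to a thin rectangle.
The other pairs contribute a randomly signed sum $D$ of their differences.
We cannot afford to make $D$ small in terms of $\delta$.
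Instead we choose the pairs so that, with constant probability, $D$ points into the ball.

To find such pairs we distinguish two cases, one with room to spare and one with strong structure; a division of this general kind is also used in \cite{HS}.
If the alternating sum lies well inside $B$, then an elimination argument approximates it using boundedly many of the vectors.
Otherwise, only one side of $B$ matters, and we are left with an inequality for convex functions of one variable.
That inequality is Lemma~\ref{lem:intervals}, which is proved in Section~\ref{sec:intervals}.
We finish with some questions in Section~\ref{sec:conclusion}.

Throughout, the letter $\xi$ denotes independent uniform signs, $t_+=\max\{t,0\}$, and $|E|$ is the Lebesgue measure of $E\subseteq\RR$.
Constants implicit in $O(\cdot)$ are absolute, and we fix
\[
\eps=10^{-6}\qquad\text{and}\qquad L=10^5.
\]

\section{Signed sums confined to a thin lattice}
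\label{sec:construction}

Here we prove Theorem~\ref{thm:upper}.
The construction is in the same spirit as the example giving $O(n^{-3/2})$ in \cite{HPS}.
Write $\tau=\tau(\delta)$.
By increasing $C$, we may assume that $n\geq24$.

If $\tau>1/16$, take unit vectors $e_1,e_2$ with $\norm{\alpha e_1+\beta e_2}\geq\max\{|\alpha|,|\beta|\}$ for all $\alpha,\beta$ (any two unit vectors of maximal determinant will do), and use at least $(n-1)/2$ copies of each.
Then $\PP(\norm\sigma\leq2)=O(1/n)$, which suffices.
So assume that $\tau\leq1/16$, and let $k=\lfloor1/(4\tau)\rfloor$.
Thus $k\geq4$ and $4\tau\leq1/k\leq8\tau$.

\begin{claim}
\label{claim:lattice}
There are linearly independent unit vectors $w,w'$ with $\norm{w'-w}=1/k$ such that at most $12$ pairs of integers $(m,l)$ with $m$ odd satisfy $\norm{mw+l(w'-w)}\leq1+\delta$.
\end{claim}

\begin{proof}
By convexity, the maximum defining $\rho(\tau)$ is attained with $\norm x=1$.
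So there are $x,y$ with $\norm x=1$, $\norm y\leq\tau$, and $\norm{x+y}+\norm{x-y}=2+2\delta$.
Let $a$ and $b$ be the unit vectors in the directions of $x+y$ and $x-y$.
Each is within $2\tau$ of $x$, so $\norm{a-b}\leq4\tau\leq1/k$.
The chord $[a,b]$ contains the point
\[
\frac{\norm{x+y}\,a+\norm{x-y}\,b}{2+2\delta}=\frac{x}{1+\delta},
\]
whose norm is at most $1-\delta/2$.

Translate the line through $a$ and $b$ towards the origin.
The length of its intersection with $B$ varies continuously and finishes at $2$, so at some moment this intersection is a chord $[w,w']$ of length $1/k$.
This chord misses the origin, and it still contains a point of norm at most $1-\delta/2$.

The convex function $N(t)=\norm{w+t(w'-w)}$ equals $1$ at $t=0$ and $t=1$, and is at most $1-\delta/2$ somewhere in between.
Hence $N(t)\leq1+\delta$ implies $-2\leq t\leq3$, which leaves at most six values of $l$ for each of $m=\pm1$.
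Moreover, $N\geq1-1/k\geq3/4$ on $[0,1]$ and $N\geq1$ elsewhere.
If $|m|\geq3$, then the norm in the claim is therefore $|m|N(l/m)\geq9/4>1+\delta$.
\end{proof}

Take $2\lfloor n/6\rfloor$ copies of $w'$, the same number of copies of the unit vector $k(w'-w)$, and let the remaining vectors equal $w$.
Each group has at least $n/4$ members.
If $S_1,S_2,S_3$ are the sums of the signs attached to $w$, $w'$, and $k(w'-w)$ respectively, then
\[
\sigma=(S_1+S_2)\,w+(S_2+kS_3)(w'-w),
\]
and $S_1+S_2$ is odd.
Fix one of the pairs $(m,l)$ from Claim~\ref{claim:lattice}.
The equations $S_1+S_2=m$ and $S_2+kS_3=l$ require $S_2\equiv l\pmod k$, and then determine $S_1$ and $S_3$ in terms of $S_2$.
Their probability is thus $O(1/n)\cdot\PP(S_2\equiv l\bmod k)$.

Under a unimodal distribution on the integers, a residue class modulo $k$ has probability at most $1/k$ plus the largest point mass.
The condition on $S_2$ restricts a binomial variable to at most two classes, and so has probability $O(1/k+1/\sqrt n)$.
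As $1/k\leq8\tau$, Theorem~\ref{thm:upper} follows.

\section{Preliminary results}
\label{sec:preliminaries}

We begin with three classical results.
The first combines Go\l\k{a}b's theorem with John's theorem (see \cite{MSW} for background on normed planes), and the second is the planar Shapley--Folkman lemma \cite{Starr}.

\begin{fact}
\label{fact:plane}
The curve $\partial B$ has length at most $8$ in the norm $\norm\cdot$.
There is a Euclidean norm $\norm\cdot_2$ on $\RR^2$ with $\norm x_2\leq\norm x\leq\sqrt2\norm x_2$ for all $x$.
\end{fact}

\begin{fact}
\label{fact:sf}
Let $U_1,\dotsc,U_M\subseteq\RR^2$.
Every point of $\sum_i\Conv(U_i)$ can be written as $\sum_ib_i$, where $b_i\in\Conv(U_i)$ for all $i$, and $b_i\in U_i$ for all but at most two $i$.
\end{fact}

\begin{fact}[Harris \cite{Harris}]
\label{fact:harris}
If $\mathcal A$ and $\mathcal B$ are increasing events depending on finitely many independent signs, then $\PP(\mathcal A\cap\mathcal B)\geq\PP(\mathcal A)\PP(\mathcal B)$.
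\end{fact}

Fact~\ref{fact:plane} gives $\EE\norm{\sum_j\xi_jd_j}^2\leq2\sum_j\norm{d_j}^2$ for any vectors $d_j$.
So if $\norm{d_j}\leq\eps$ for all $j$ and $\sum_j\norm{d_j}\leq4$, then Markov's inequality yields
\begin{equation}
\label{eq:small}
\PP\Bigl(\bigl\lVert\textstyle\sum_j\xi_jd_j\bigr\rVert>\tfrac18\Bigr)\leq512\,\eps<\frac1{1800}.
\end{equation}

We next describe the alternating sum used in \cite{Swanepoel,BGG}.
Suppose that $n$ is odd, that $B$ is strictly convex, and that no two of the unit vectors $v_i$ are parallel.
Relabel the $2n$ points $\pm v_i$ as $v_1,\dotsc,v_{2n}$ in anticlockwise order, with indices modulo $2n$, so that $v_{i+n}=-v_i$.
The \emph{alternating sum} is
\[
A=v_1-v_2+\dotsb+v_n.
\]
The sequence $(-1)^{i-1}v_i$ has period $n$, so $A$ does not change if all labels are shifted by an even number.
Call the arc of $\partial B$ from $v_i$ to $v_{i+1}$ \emph{even} or \emph{odd} according to the parity of $i$.

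Let $\ell$ be a linear functional of norm $1$ with $\ell(A)=\norm A$.
As we travel anticlockwise, $\ell$ rises from $-1$ to $1$ on one half of $\partial B$, and falls on the other.

\begin{definition}
A point of $\partial B$ is \emph{bad} if it lies on an odd arc in the rising half, or on an even arc in the falling half.
\end{definition}

We ignore the finitely many endpoints of these arcs and halves.
Since $n$ is odd, the antipode of an even arc is odd, and so the set of bad points is centrally symmetric.
Hence the total variation of $\ell$ over the bad part of a half of $\partial B$ does not depend on which half is taken.
Call it $\eta$.
The following lemma is a quantitative form of Swanepoel's theorem.

\begin{lemma}
\label{lem:alternating}
We have $\norm A=1-\eta$.
\end{lemma}

\begin{proof}
Summing over all $n$ even arcs gives $2A=\sum_{i\text{ even}}(v_{i+1}-v_i)$.
Along the even arcs, $\ell$ gains a total of $2-\eta$ in the rising half and loses a total of $\eta$ in the falling half.
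Thus $2\ell(A)=2-2\eta$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

This section contains the proof of Theorem~\ref{thm:lower}, apart from Lemma~\ref{lem:intervals}, which is postponed to Section~\ref{sec:intervals}.
The theorem will follow from the next statement, in which $\delta$ does not appear.

\begin{proposition}
\label{prop:core}
Let $n$ be odd, and let $v_1,\dotsc,v_n$ be unit vectors in a normed plane.
After negating some of them, they can be partitioned into a \emph{core} of at most $10^8$ vectors and pairs $(u_j,u_j')$, $j\in J$, so that the following holds for some signed sum $p$ of the core.
For every $I\subseteq J$, the random vector $D_I=\sum_{j\in I}\xi_j(u_j'-u_j)$ satisfies
\begin{equation}
\label{eq:core}
\PP\bigl(p+D_I\in B\ \text{ and }\ \norm{D_I}\leq\tfrac18\bigr)\geq\frac1{1800}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
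Apply Proposition~\ref{prop:core}, noting that negating vectors does not affect the law of $\sigma$.
With probability at least $2^{-10^8}$ the core contributes exactly $p$ to $\sigma$, and we condition on this event.
Let $\xi_j,\xi_j'$ be the signs of $u_j,u_j'$, and put $m_j=(u_j+u_j')/2$.
Then $\sigma=p+X+D$, where
\[
X=\sum_{j\in J}(\xi_j+\xi_j')\,m_j\qquad\text{and}\qquad D=\sum_{j\in J}\frac{\xi_j'-\xi_j}{2}\,(u_j'-u_j).
\]
The numbers $\xi_j+\xi_j'$ determine both $X$ and the set $I=\{j\colon\xi_j\neq\xi_j'\}$.
Conditionally on these numbers, $D$ has the law of $D_I$.

Choose a unit vector $z$ with $p=\norm p z$, a functional $f$ of norm $1$ with $f(z)=1$, and a unit vector $e\in\ker f$.
Any vector $x=\alpha z+\beta e$ then has $|\alpha|\leq\norm x$ and $|\beta|\leq2\norm x$.
Set $h=\tau(\delta)/16\leq1/8$ and
\[
Q=\{\alpha z+\beta e\colon|\alpha|\leq\tfrac18,\ |\beta|\leq h\}.
\]

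We first show that $X$ lies in $Q$ reasonably often.
We have $X=Y-Y'$, where $Y=\sum_j\xi_jm_j$ and $Y'=-\sum_j\xi_j'm_j$ are independent and identically distributed.
By Chebyshev's inequality, with probability at least $1/2$ the coordinates of $Y$ satisfy $|\alpha|\leq\sqrt{2n}$ and $|\beta|\leq\sqrt{8n}$.
This region can be partitioned into at most $144n/h$ cells of dimensions at most $\frac18\times h$.
If $Y$ and $Y'$ fall in the same cell then $X\in Q$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:strip}
\PP(X\in Q)\geq\frac{h}{576\,n}.
\end{equation}

Let $q=p+D$, and let $\mathcal G$ be the event that $X\in Q$, $q\in B$, and $\norm D\leq1/8$.
By \eqref{eq:core} and \eqref{eq:strip}, $\PP(\mathcal G)\geq h/(1800\cdot576\,n)$.
We claim that on $\mathcal G$,
\begin{equation}
\label{eq:either}
\min\bigl\{\norm{q+X},\norm{q-X}\bigr\}\leq1+\delta.
\end{equation}
If $\norm p\leq1/2$, then both norms are at most $\frac12+\frac18+\frac14$.
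Otherwise, after possibly negating $X$, we can write $X=-\lambda p+\beta e$ with $0\leq\lambda\leq1/4$ and $|\beta|\leq h$.
If $\lambda\geq2h$, then
\[
\norm{q+X}=\norm{(1-\lambda)q+\lambda D+\beta e}\leq1-\lambda+\lambda/8+h\leq1.
\]
If $\lambda<2h$, then $\norm p\leq9/8$ gives $\norm X\leq4h\leq\tau(\delta)$, and the average of the two norms in \eqref{eq:either} is at most $1+\rho(\tau(\delta))=1+\delta$.
This proves the claim.

Finally, negating $\xi_j$ and $\xi_j'$ for all $j\notin I$ is a measure-preserving involution which negates $X$, fixes $D$, and preserves $\mathcal G$.
So by \eqref{eq:either} we have $\norm\sigma\leq1+\delta$ on at least half of $\mathcal G$, and the theorem follows.
\end{proof}

We turn to the proof of Proposition~\ref{prop:core}.
We may assume that $B$ is strictly convex and that no two of the $v_i$ are parallel.
Indeed, any norm and vectors are a limit of ones with these properties.
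There are only finitely many possibilities for the negations, the partition, the signs defining $p$, and the sets of sign choices that realise the events in \eqref{eq:core}.
These data are therefore constant along a subsequence, and the two conditions in \eqref{eq:core}, being closed, pass to the limit.

We may thus use the labelling of Section~\ref{sec:preliminaries}, together with $A$, $\ell$, and $\eta$.

\subsection*{Case 1. The alternating sum has norm at most \texorpdfstring{$5/6$}{5/6}.}

In this case we approximate
\[
A=v_1+(v_3-v_2)+\dotsb+(v_n-v_{n-1})
\]
by a signed sum of boundedly many of the vectors.

Partition the half of $\partial B$ from $v_1$ to $-v_1$ into $M=4/\eps$ consecutive pieces, each of length at most $\eps$.
At most $M$ of the pairs $(v_2,v_3),\dotsc,(v_{n-1},v_n)$ have their two members in different pieces.
Put these pairs and $v_1$ into the core, with the signs that they have in $A$.

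Now fix a piece, and list in order the members $z_1,\dotsc,z_{2m}$ of the pairs lying inside it.
Their contribution to $A$ is $\sum_l(z_{2l}-z_{2l-1})$, which lies in the zonotope $\sum_{l<2m}[0,z_{l+1}-z_l]$.
The generators of this zonotope are consecutive chords of a convex arc, so their directions turn monotonically through an angle less than $\pi$.
Its vertices are therefore sums of initial or final runs of generators, and so belong to
\[
U=\{z_l-z_1\colon l\leq2m\}\cup\{z_{2m}-z_l\colon l\leq2m\}.
\]
(If $m=0$, let $U=\{0\}$.)
Note that $0\in U$ and $\Conv(U)\subseteq\eps B$.

Apply Fact~\ref{fact:sf} to the sets $U$ of the $M$ pieces, and replace the at most two exceptional summands by $0$.
This selects one element from each $U$, with total within $2\eps$ of the combined contribution of the pieces to $A$.
Each nonzero selected element is a difference of two vectors from its piece, and we add these two vectors to the core.
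The core now has at most $1+4M\leq10^8$ members, and it has a signed sum $p$ with
\[
\norm p\leq\norm A+2\eps\leq\tfrac78.
\]

An even number of vectors remain in each piece, and we pair them consecutively.
The differences of these pairs have norm at most $\eps$, and their norms sum to at most $4$.
So \eqref{eq:core} follows from \eqref{eq:small}.

\subsection*{Case 2. The alternating sum has norm greater than \texorpdfstring{$5/6$}{5/6}.}

By Lemma~\ref{lem:alternating}, we now have $\eta<1/6$.
The point $p$ may lie on $\partial B$, so we must control the direction of $D_I$ as well as its size.
This is the purpose of the following definition and lemma.

\begin{definition}
A finite family of disjoint intervals in $[0,\infty)$, with union $E$, is \emph{sparse} if $|E\cap[0,r]|\leq r/2$ for all $r\geq0$.
\end{definition}

\begin{lemma}
\label{lem:intervals}
Let $[a_1,b_1],\dotsc,[a_m,b_m]$ be a sparse family of subintervals of $[0,\Lambda]$, and let $\varphi\colon[0,\Lambda]\to\RR$ be convex with $\varphi(0)=0$.
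Let $H$ be a set of indices that includes those of the $\min\{m,L\}$ longest intervals, with ties broken arbitrarily.
Set $\zeta_j=1$ for $j\in H$, and let the other $\zeta_j$ be independent uniform signs.
Then, with probability at least $1/30$, the sum $S=\sum_j\zeta_j(b_j-a_j)$ lies in $[0,\Lambda]$ and
\begin{equation}
\label{eq:convex}
\sum_{j=1}^m\zeta_j\bigl(\varphi(b_j)-\varphi(a_j)\bigr)\geq\varphi(S).
\end{equation}
\end{lemma}

The argument has four steps.
We write half of $\partial B$ as the graph of a concave function, and choose a pairing that is sparse on both sides of the unpaired vector.
We then show that the relevant sums cannot leave $B$ through the other half of $\partial B$.
Lemma~\ref{lem:intervals} takes care of the graph itself.

\medskip
\textbf{Step 1. Choosing coordinates.}
On the part of the rising half where $|\ell|\leq1/6$, the variation of $\ell$ is $1/3>\eta$.
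So this part contains a point $\gamma$ in the interior of an even arc.
After shifting the labels by an even number, $\gamma$ lies between $v_0$ and $v_1$.
Let $\Gamma$ be the anticlockwise arc from $\gamma$ to $-\gamma$.
It contains $v_1,\dotsc,v_n$, and also the point $v^*\in\partial B$ with $\ell(v^*)=1$.

Let $y$ be a functional of norm $1$ with $y(\gamma)=-1$, and let $x=\ell+\ell(\gamma)y$.
Then $x(\pm\gamma)=0$ and $x(v^*)\geq5/6$, so $(x,y)$ is a system of linear coordinates in which $\Gamma=\partial B\cap\{x\geq0\}$.
Along $\Gamma$ the coordinate $y$ increases strictly from $-1$ to $1$.
Thus $\Gamma$ is the graph $x=g(y)$ of a concave function on $[-1,1]$, and
\begin{equation}
\label{eq:region}
\{(x,y)\colon|y|\leq1,\ 0\leq x\leq g(y)\}\subseteq B.
\end{equation}

\medskip
\textbf{Step 2. A sparse pairing.}
For each odd $i\leq n$, consider the pairing
\[
(v_1,v_2),\dotsc,(v_{i-2},v_{i-1}),\quad(v_{i+1},v_{i+2}),\dotsc,(v_{n-1},v_n),
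\]
which omits only $v_i$.
The \emph{width} of a pair is the absolute difference of its $y$-coordinates.
Fix $i$ so as to minimise the total width, and write $w=v_i$ and $y_0=y(w)$.
To each pair associate the interval of values taken by $|y-y_0|$ on the arc between its members.

The intervals of the pairs after $w$ form a sparse family.
Indeed, replacing $i$ by $i+2k$ exchanges the first $k$ of these intervals for the $k$ gaps that precede them.
By minimality, these $k$ intervals are in total no longer than the $k$ gaps.
This is the sparseness inequality at the right endpoint of the $k$th interval, and it suffices to check it at such endpoints.
In the same way, the intervals of the pairs before $w$ form a sparse family.

For each pair, let $d$ be the member further from $w$ along $\Gamma$ minus the member nearer to $w$.
Summing over all pairs, we have $A=w+\sum d$.

\medskip
\textbf{Step 3. The pairs have little effect on $\ell$.}
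We claim that $\sum|\ell(d)|\leq\eta$.
Call a point of $\Gamma$ \emph{covered} if it lies between the two members of a pair.
The covered points of $\Gamma$ are those on odd arcs before $w$ or on even arcs after $w$.
The bad points of $\Gamma$ are those on odd arcs before $v^*$ or on even arcs after $v^*$.
Let $\Gamma_0$ be the part of $\Gamma$ between $w$ and $v^*$.
Outside $\Gamma_0$, then, a point is covered exactly when it is bad, and inside $\Gamma_0$ it is covered exactly when it is not bad.

On $\Gamma$ we have $\ell=g(y)-\ell(\gamma)y$, a concave function of $y$ with its maximum at $v^*$.
Hence $|d\ell/dy|$ is non-increasing as we move from $w$ to $v^*$, and each of its superlevel sets in $\Gamma_0$ is an arc starting at $w$.
By Step~2, at most half of the $y$-length of such an arc is covered.
Integrating over the levels, the variation of $\ell$ over the covered part of $\Gamma_0$ is at most its variation over the bad part of $\Gamma_0$.
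The variation of $\ell$ over all covered points is therefore at most $\eta$, which proves the claim.

Since $\ell(A)=1-\eta$, it follows that for any coefficients $\theta_d\in\{-1,0,1\}$,
\begin{equation}
\label{eq:far}
\ell\Bigl(w+\sum\theta_d\,d\Bigr)\geq\ell(A)-2\sum|\ell(d)|\geq1-3\eta>\frac12.
\end{equation}

\medskip
\textbf{Step 4. Staying under the graph.}
Let the core consist of $w$, all pairs with $\norm d>\eps$, and the $L$ widest pairs on each side of $w$ (or all pairs on that side, if there are fewer than $L$).
As $\sum\norm d\leq4$, the core has at most $1+2(4/\eps+2L)\leq10^8$ members.
Let $p$ be $w$ plus the sum of the differences $d$ of the pairs in the core, and let $J$ index the other pairs.

Fix $I\subseteq J$ and set $q=p+D_I$.
Define convex functions
\[
\varphi_\pm(r)=g(y_0)-g(y_0\pm r)\qquad(0\leq r\leq1\mp y_0),
\]
where $+$ refers to the side after $w$ and $-$ to the side before it.
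A pair on side $\pm$ with interval $[a,b]$ has
\[
x(d)=-\bigl(\varphi_\pm(b)-\varphi_\pm(a)\bigr)\qquad\text{and}\qquad y(d)=\pm(b-a).
\]
A subfamily of a sparse family is sparse.
So on each side we may apply Lemma~\ref{lem:intervals} to the pairs that are in the core or in $I$, with $H$ indexing those in the core.
The two sides are independent, and so both conclusions hold with probability at least $1/900$.

Suppose that they do, and let $S_+,S_-\geq0$ be the two sums given by the lemma.
Then $y(q)=y_0+S_+-S_-\in[-1,1]$, and
\begin{align*}
x(q)&\leq g(y_0)-\varphi_+(S_+)-\varphi_-(S_-)\\
&=g(y_0+S_+)+g(y_0-S_-)-g(y_0)\;\leq\;g(y_0+S_+-S_-),
\end{align*}
where the last inequality is the concavity of $g$.
Also, \eqref{eq:far} gives $x(q)=\ell(q)+\ell(\gamma)y(q)>\frac12-\frac16>0$.
Hence $q\in B$ by \eqref{eq:region}.

By \eqref{eq:small}, the probability that $\norm{D_I}>1/8$ is less than $1/1800$, and subtracting this from $1/900$ gives \eqref{eq:core}.
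Proposition~\ref{prop:core} is now proved, subject to Lemma~\ref{lem:intervals}.

\section{Random signs on sparse intervals}
\label{sec:intervals}

It remains to prove Lemma~\ref{lem:intervals}.
The plan is as follows.

\begin{enumerate}
\item[1.] We write $\varphi$ as a combination of functions $(t-r)_+$, and split the values of $r$ at a threshold $r_0$. Those below $r_0$ are handled one by one, and those above it by a single increasing event.
\item[2.] If the fixed signs dominate $S$, then sparseness deals with the values below $r_0$.
\item[3.] If the random signs dominate $S$, then each of them has little influence, and a maximal inequality does the same job.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:intervals}]
We may assume that $m\geq1$, and that the intervals have positive lengths $t_j=b_j-a_j$ and are listed from left to right.
Write $S=T+R$, where
\[
T=\sum_{j\in H}t_j\quad\text{and}\quad R=\sum_{j\notin H}\zeta_jt_j,\qquad\text{and let}\quad s=\Bigl(\sum_{j\notin H}t_j^2\Bigr)^{1/2}.
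\]
The bound $S\leq\Lambda$ always holds, as the intervals are disjoint.

\medskip
\textbf{Step 1: three sufficient conditions.}
Only finitely many values of $\varphi$ can occur in \eqref{eq:convex}.
Interpolating linearly between them and $\varphi(0)=0$, we may assume that
\[
\varphi(t)=\kappa t+\sum_k\mu_k(t-r_k)_+,
\]
where the sum is finite and $\mu_k,r_k\geq0$.
For $r\geq0$, define
\[
S(r)=\sum_{j=1}^m\zeta_j\,\bigl|[a_j,b_j]\cap[r,\infty)\bigr|,
\]
and let $R(r)$ be the same sum restricted to $j\notin H$.
Thus $S(r)\geq R(r)$, and sparseness gives
\begin{equation}
\label{eq:tail}
S(r)\geq S-r/2.
\end{equation}
The linear part of $\varphi$ cancels from \eqref{eq:convex}, which becomes
\begin{equation}
\label{eq:hinges}
\sum_k\mu_kS(r_k)\geq\sum_k\mu_k(S-r_k)_+.
\end{equation}

For a deterministic threshold $r_0>0$, put $G=\sum_{k\colon r_k\geq r_0}\mu_kR(r_k)$.
We claim that the conclusion of the lemma holds whenever
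\[
\text{(a)}\ \ 0\leq S\leq r_0,\qquad\text{(b)}\ \ S(r)\geq0\text{ for all }0\leq r<r_0,\qquad\text{(c)}\ \ G\geq0.
\]
Indeed, if $r_k<r_0$, then (b) and \eqref{eq:tail} give $S(r_k)\geq(S-r_k)_+$.
The terms with $r_k\geq r_0$ contribute at least $G\geq0$ to the left-hand side of \eqref{eq:hinges}, and by (a) they contribute nothing to the right-hand side.

Note that $G$ is a linear combination of the random signs with non-negative coefficients.
So (c) is an increasing event of probability at least $1/2$.

\medskip
\textbf{Step 2: the case $s\leq T/6$.}
Take $r_0=4T/3$.
By Chebyshev's inequality, $|R|\leq T/3$ with probability at least $3/4$.
In that event $r_0/2\leq S\leq r_0$, so (a) holds, and (b) follows from \eqref{eq:tail}.
All three conditions thus hold with probability at least $1/4$.

\medskip
\textbf{Step 3: the case $s>T/6$.}
Take $r_0=16s$.
Some index now lies outside $H$, so $H$ contains the $L$ longest intervals, and
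\[
t_j\leq T/L<6s/L\qquad\text{for all }j\notin H.
\]
Since $\EE R^2=s^2$ and $\EE R^4\leq3s^4$, the Paley--Zygmund inequality gives $\PP(R^2\geq s^2/4)\geq3/16$.
By symmetry and Fact~\ref{fact:harris},
\begin{equation}
\label{eq:harris}
\PP\bigl(R\geq s/2\text{ and }G\geq0\bigr)\geq\frac3{32}\cdot\frac12=\frac3{64}.
\end{equation}
We remove two unlikely events from the one in \eqref{eq:harris}.

First, $\PP(R>10s)\leq1/200$ by Chebyshev's inequality and symmetry.
If $s/2\leq R\leq10s$, then $0\leq S=T+R\leq16s$, which is (a).

Second, consider the indices $j\notin H$ with $a_j<r_0$.
At most one of their intervals extends beyond $r_0$, so by sparseness their total length is at most $r_0/2+6s/L\leq9s$.
The sum of their squared lengths is therefore at most $54s^2/L$.
By Kolmogorov's maximal inequality, except with probability at most $216/L$, all partial sums of the corresponding terms $\zeta_jt_j$, taken from left to right, are at most $s/2$ in absolute value.
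For $r<r_0$, the quantity $R-R(r)$ is a convex combination of these partial sums, including the empty one.
So if also $R\geq s/2$, then
\[
S(r)\geq R(r)\geq R-s/2\geq0,
\]
which is (b).

Altogether, (a), (b), and (c) hold with probability at least
\[
\frac3{64}-\frac1{200}-\frac{216}{10^5}>\frac1{30}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

Theorems~\ref{thm:lower} and~\ref{thm:upper} determine $F(n,\delta)$ up to an absolute constant factor, for every norm, whenever $n$ is odd and $n\geq\tau(\delta)^{-2}$.
For smaller $n$ our two bounds no longer match.

\begin{question}
In the Euclidean plane, what is the order of $F(n,\delta)$ when $n$ is odd and $\delta$ is positive but much smaller than $1/n$?
\end{question}

Our constant $c$ is extremely small, because we prescribe the sign of every vector in the core.
Finding the leading constant in Theorem~\ref{thm:euclid} would need a finer argument.

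\begin{question}
In the Euclidean plane, does $\delta^{-1/2}\liminf_{n\text{ odd}}nF(n,\delta)$ converge as $\delta\to0$, and if so, to what?
\end{question}

Finally, the planar problem has a Euclidean analogue in every dimension.
Zhao and Li \cite{ZL} recently proved that $n$ unit vectors in $\RR^d$ have a signed sum of length at most $\sqrt{d-1}$ whenever $n-d$ is odd.
Take the vectors of Section~\ref{sec:construction} in a coordinate plane, and add an odd number of copies of each of the other $d-2$ coordinate vectors, with all groups of comparable size.
For $1/n\leq\delta\leq1$, the resulting sum has squared length at most $d-1+\delta$ with probability $O_d(\sqrt\delta\,n^{-d/2})$.
Our lower bound relies on the cyclic order of vectors in the plane, and does not extend to this setting.

\begin{question}
Let $d\geq3$ and $0<\delta\leq1$, and let $n-d$ be odd.
Does every family of $n$ Euclidean unit vectors in $\RR^d$ satisfy
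\[
\PP\bigl(\norm{\sigma}^2\leq d-1+\delta\bigr)\geq c_d\sqrt\delta\,n^{-d/2}
\]
for some $c_d>0$ depending only on $d$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGG}
I.~B\'ar\'any, B.~D. Ginzburg, and V.~S. Grinberg.
2013 unit vectors in the plane.
\emph{Discrete Math.}, 313:1600--1601, 2013.

\bibitem{Beck}
J.~Beck.
On a geometric problem of Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi concerning vector sums.
\emph{European J. Combin.}, 4:1--10, 1983.

\bibitem{Erdos}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
\emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{HJNS}
X.~He, T.~Ju\v{s}kevi\v{c}ius, B.~Narayanan, and S.~Spiro.
The reverse Littlewood--Offord problem of Erd\H{o}s.
arXiv:2408.11034, 2024.

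\bibitem{HPS}
L.~Hollom, J.~Portier, and V.~Souza.
Double-jump phase transition for the reverse Littlewood--Offord problem.
arXiv:2503.24202, 2025.

\bibitem{HS}
L.~Hollom and G.~B. Sorkin.
Parity in vector balancing and reverse Littlewood--Offord problems.
arXiv:2510.05044, 2025.

\bibitem{Lindenstrauss}
J.~Lindenstrauss.
On the modulus of smoothness and divergent series in Banach spaces.
\emph{Michigan Math. J.}, 10:241--252, 1963.

\bibitem{MSW}
H.~Martini, K.~J. Swanepoel, and G.~Wei\ss.
The geometry of Minkowski spaces -- a survey. Part~I.
\emph{Expo. Math.}, 19:97--142, 2001.

\bibitem{Starr}
R.~M. Starr.
Quasi-equilibria in markets with non-convex preferences.
\emph{Econometrica}, 37:25--38, 1969.

\bibitem{Swanepoel}
K.~J. Swanepoel.
Balancing unit vectors.
\emph{J. Combin. Theory Ser. A}, 89:105--112, 2000.

\bibitem{ZL}
C.~Zhao and M.~Li.
A sharp parity bound for signed sums of Euclidean unit vectors.
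arXiv:2611.40315, 2026.

\end{thebibliography}

\end{document}
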